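\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Disc{{\rm Disc}}
\def\e{{\bf e}}
\def\rr{{\bf r}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{The number of distinct discriminants of $S_n$-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $D_n(X)$ be the number of integers in $[-X,X]$ that occur as the
discriminant of an {\it $S_n$-field}, that is, of a number field of degree $n$
whose Galois closure has group $S_n$. The number of such {\it fields} is
conjectured to grow linearly in $X$; see~\cite{mass}. This was proved by
Davenport and Heilbronn~\cite{DH} for $n=3$ and by
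Bhargava~\cite{quartic,quintic} for $n=4,5$. One also expects the fields to be
spread over many discriminants, so that
\begin{equation}\label{expected}
\liminf_{X\to\infty}\frac{D_n(X)}{X}>0.
\end{equation}
For $n\geq5$, little is known in this direction. Even the count of quintic
fields leaves open the possibility that they crowd onto a thin set of integers.
The best lower bound has been Kedlaya's~\cite{Kedlaya}, namely
$D_n(X)\gg X^{1/(n-1)}$, whose exponent tends to zero with the degree.

The main object of this article is to obtain an exponent greater than $1/4$ in
every degree.

\begin{theorem}\label{count}
Let $n\geq3$, $0\leq i\leq n/2$, and $\epsilon>0$. Let $D_n^{(i)}(X)$ be the
number of squarefree integers in $[-X,X]$ that are discriminants of
$S_n$-fields with $n-2i$ real embeddings. Then, as $X\to\infty$,
\[
D_n^{(i)}(X)\;\gg\; X^{\frac14+\frac1{2(n-1)}-\epsilon}.
\]
\end{theorem}

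For quintic fields, this raises the exponent from $1/4$ to $3/8$. (For $n=3$
and $4$, where class field theory applies, better bounds are known.) Since a
field of squarefree discriminant gives an unramified extension of its quadratic
resolvent, we also improve the bound $X^{1/(n-1)}$
of~\cite[Corollary~1.4]{Kedlaya} in a classical problem on quadratic fields:

\begin{theorem}\label{unram}
Let $n\geq3$ and $\epsilon>0$. As $X\to\infty$, there are
$\gg X^{\frac14+\frac1{2(n-1)}-\epsilon}$ real quadratic fields of discriminant
at most $X$ that have an $A_n$-extension unramified at all finite and infinite
places. The same holds for imaginary quadratic fields of absolute discriminant
at most $X$.
\end{theorem}

We prove these theorems by showing that a quarter of the discriminant, on a
logarithmic scale, may be chosen in advance. This can in fact be done for
{\it every} admissible choice:

\begin{theorem}\label{every}
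Let $n\geq3$, $0\leq i\leq n/2$, and $\epsilon>0$. For every odd squarefree
integer $q\geq1$ there is an $S_n$-field $K$ with $n-2i$ real embeddings whose
discriminant is squarefree and satisfies
\[
q\mid\Disc(K),\qquad |\Disc(K)|\ll_{n,\epsilon} q^{(2n-2)/\lceil n/2\rceil+\epsilon}.
\]
In particular, one may take $|\Disc(K)|\ll_n q^4$.
\end{theorem}

Lastly, at the price of a larger absolute exponent, arbitrary tame inertia may
be prescribed. A {\it ramification datum} $\e$ consists of a finite set $S$ of
primes and, for each $p\in S$, a nonempty list of integers
$e_{p,1},e_{p,2},\ldots\geq2$, prime to $p$, whose sum $\sigma_p$ is at most
$n$. A field of degree $n$ has {\it type $\e$} if, for each $p\in S$, its
inertia group at $p$ is generated by a permutation whose nontrivial cycles have
the lengths $e_{p,j}$. The discriminant of such a field is a multiple of
\[
d(\e)=\prod_{p\in S}p^{\sum_j(e_{p,j}-1)}.
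\]

\begin{theorem}\label{grunwald}
Let $n\geq3$ and $0\leq i\leq n/2$. For every ramification datum $\e$ there is
an $S_n$-field $K$ of type $\e$, with $n-2i$ real embeddings, such that
$|\Disc(K)|\ll_n d(\e)^{12}$.
\end{theorem}

Theorems~\ref{every} and~\ref{grunwald} resemble Linnik's theorem on the least
prime in a progression: the first field with the required ramification appears
within an absolute power of the obvious lower bound. By comparison, writing
down a defining polynomial by the Chinese remainder theorem gives the exponent
$2n-2$.

All four theorems remain true if one also prescribes unramified splitting types
at a fixed finite set of further primes, on which the constants then depend.
For field discriminants, this supplies the local conditions asked for at the
end of~\cite{Kedlaya}.

We now recall the earlier work. Infinitely many quadratic fields with an
$A_n$-extension unramified at the finite places were found by
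Uchida~\cite{Uchida} and Yamamoto~\cite{Yamamoto}, using trinomials.
Kedlaya~\cite{Kedlaya} obtained squarefree discriminants in every signature by
fixing rational critical points for a polynomial and varying its constant term.
He suggested that the exponent $2/n$ should be reachable by varying the
critical points as well, and that algebraic critical points might give more.
Bhargava, Shankar, and Wang~\cite{BSW}, repairing an argument of Nakagawa,
constructed $\gg X^{1/2+1/(n-1)}$ $S_n$-fields of squarefree discriminant, and
so bounded from below the number of unramified $A_n$-{\it extensions}. For the
number of quadratic fields having such an extension, they record Kedlaya's
bound as the best known.

The obstacle, as Kedlaya points out, is that a family with several parameters
may take the same discriminant many times. Dietmann, Ostafe, and
Shparlinski~\cite{DOS} attacked this directly, by the determinant method and
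the square sieve. Among the monic polynomials of height at most $H$, their
bounds on the number having a given field discriminant save less than one power
of $H$. Using trinomials, they find $H^{1+o(1)}$ distinct field discriminants
when $n\equiv1\pmod4$. Our proof of Theorem~\ref{count} finds
$\gg H^{(n+1)/2-\epsilon}$ of them among the not necessarily monic polynomials
of height at most $H$.

Our method avoids estimating the multiplicity of any discriminant. Instead, we
tell discriminants apart by forcing different primes to divide them, as
Dvornicich and Zannier~\cite{DZ} did for the fibers of a fixed cover of the
line. The polynomials of degree at most $n$ having a prescribed double root
modulo $q$ form a lattice of rank $n+1$ and index $q^2$. (Closely related
lattices underlie the squarefree sieve in~\cite{BSW}.) If this lattice has a
basis of vectors of nearly equal length, then that length is about
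$q^{2/(n+1)}$, and its short vectors have discriminant at most about
$q^{4(n-1)/(n+1)}$. A single short vector, which Minkowski's theorem always
provides, is not enough, since it may well have discriminant zero.

The main task is therefore to choose the double roots so that the whole basis
is short. We do this in Section~2. Small primes are treated one at a time, and
a Wronskian allows us to place each new root so that only the shortest basis
vectors are lengthened. This imitates the familiar fact that a general
elementary modification of a balanced vector bundle on $\P^1$ is balanced. At
large primes, we take the roots to be reductions of algebraic integers from a
fixed finite list. This device resembles the polynomial selection of Joux and
Lercier~\cite{JL}, and is in the spirit of Kedlaya's suggestion above. In
Section~3, we sieve in the resulting lattice. Our sieve is a variant of the
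geometric sieve of Ekedahl~\cite{Ekedahl} (see also~\cite{geosieve}), arranged
to work in a region barely larger than a fundamental cell.

These results fall well short of (\ref{expected}), and they do not determine
the number of $S_n$-fields for any new $n$. The exponent in
Theorem~\ref{count} is half of the exponent for fields in~\cite{BSW}, because
forcing $q$ to divide the discriminant costs us an index of $q^2$. Note also
that, unlike in~\cite{Kedlaya} and~\cite{BSW}, only the discriminant of the
field is made squarefree, not that of the defining polynomial.

\section{On lattices of polynomials with prescribed multiple roots}

For a ring $R$, let $V_R$ denote the polynomials in $R[x]$ of degree at most
$n$. We regard these also as binary $n$-ic forms, and we give $V_\R$ the
Euclidean norm on coefficients. The successive minima of a lattice
$L\subset V_\R$ are written $\lambda_1(L)\leq\cdots\leq\lambda_{n+1}(L)$.
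Implied constants may depend on $n$ and $\epsilon$, but never on the
ramification datum.

Let $\e$ be a ramification datum whose primes all exceed $n$. A {\it choice of
roots} $\rr$ consists of integers $r_{p,j}$, one for each $e_{p,j}$, that are
distinct modulo $p$ for each $p\in S$. We set
\[
g_p=\prod_j(x-r_{p,j})^{e_{p,j}}\in\F_p[x],\qquad
L(\e,\rr)=\{f\in V_\Z: g_p\mid (f\bmod p)\mbox{ for all }p\in S\}.
\]
Since $e\leq2(e-1)$ for $e\geq2$, the index of this lattice in $V_\Z$ is
\begin{equation}\label{index}
\Delta(\e)=\prod_{p\in S}p^{\sigma_p}\leq d(\e)^2.
\end{equation}
We call $\e$ {\it simple} if the list at each $p\in S$ is just $(2)$. In that
case $d(\e)=\prod_{p\in S}p$.

Our goal in this section is to prove:

\begin{theorem}\label{lattice}
For each $\epsilon>0$ there is a constant $C_0=C_0(n,\epsilon)$ with the
following property. If all primes of $S$ exceed $C_0$, then each of the bounds
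below holds for $L=L(\e,\rr)$ with a suitable choice of roots $\rr$:
\begin{itemize}
\item[{\rm(a)}] $\lambda_{n+1}(L)\ll y\,d(\e)^{2/(n+1)+\epsilon}$, if $y\geq1$
and all primes of $S$ are at most $y$;
\item[{\rm(b)}] $\lambda_{n+1}(L)\ll d(\e)^{1/\lceil n/2\rceil+\epsilon}$, if
$\e$ is simple;
\item[{\rm(c)}] $\lambda_{n+1}(L)\ll d(\e)^{6/(n+1)+\epsilon}$, for arbitrary
$\e$.
\end{itemize}
\end{theorem}

After recalling some reduction theory in Subsection~2.1, we treat small primes
in Subsection~2.2 and large primes in Subsection~2.3. The two constructions are
combined in Subsection~2.4.

\subsection{Reduction theory}

We use two standard facts about a sublattice $L\subset V_\Z$ of finite index;
see~\cite[Chapters V and VIII]{Cassels}. The first is Minkowski's second
theorem,
\begin{equation}\label{mink}
\lambda_1(L)\cdots\lambda_{n+1}(L)\asymp[V_\Z:L].
\end{equation}
The second is that $L$ has a {\it reduced basis} $b_1,\ldots,b_{n+1}$. By this
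we mean a $\Z$-basis such that $\|b_j\|\ll\lambda_j(L)$, and such that every
vector of $L$ outside the span of $b_1,\ldots,b_j$ has length at least
$\lambda_{j+1}(L)$.

We measure the skewness of $L$ by $\rho(L)=\lambda_{n+1}(L)/\lambda_1(L)$.
Since $\lambda_1(L)\geq1$, the estimate (\ref{mink}) gives
\begin{equation}\label{conseq}
\lambda_{n+1}(L)\ll\rho(L)\,[V_\Z:L]^{1/(n+1)}
\qquad\mbox{and}\qquad
\lambda_2(L)\ll[V_\Z:L]^{1/n}.
\end{equation}

\subsection{Imposing the condition at one prime}

We first show that the conditions at $p$ can be made independent on any given
subspace of the right dimension.

\begin{lemma}\label{wronsk}
Let $p>n^2+n$ be prime, and let $e_1,\ldots,e_s$ be positive integers with sum
$\sigma\leq n$. For every $\sigma$-dimensional subspace $U\subset V_{\F_p}$,
there are distinct $r_1,\ldots,r_s\in\F_p$ such that $\prod_j(x-r_j)^{e_j}$
divides no nonzero element of $U$.
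\end{lemma}

\begin{proof}
Choose a basis of $U$ consisting of monic polynomials of degrees
$d_1<\cdots<d_\sigma\leq n$. Its Wronskian has degree at most
$\sum d_j-\binom\sigma2\leq n^2$. The coefficient of
$x^{\sum d_j-\binom\sigma2}$ is the Vandermonde determinant
$\prod_{j<k}(d_k-d_j)$, which is nonzero in $\F_p$. Let $r_1\in\F_p$ be a point
at which the Wronskian does not vanish. Then the map
$U\to\F_p[x]/(x-r_1)^\sigma$ is injective, and hence bijective. The elements of
$U$ divisible by $(x-r_1)^{e_1}$ therefore form a subspace of dimension
$\sigma-e_1$.

We repeat the argument with this subspace and $e_2$, and so on. At each step
there are at most $n^2+n$ values to avoid, counting the roots already chosen.
The last subspace has dimension zero.
\end{proof}

We apply this to the span of the shortest vectors of a lattice.

\begin{lemma}\label{step}
Let $p$ and $e_1,\ldots,e_s$ be as in Lemma~$\ref{wronsk}$, and let
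$L\subset V_\Z$ have finite index prime to $p$. There are distinct
$r_1,\ldots,r_s\in\F_p$ such that the sublattice $L'$ of those $f\in L$
divisible modulo $p$ by $g=\prod_j(x-r_j)^{e_j}$ satisfies
\begin{eqnarray}
\lambda_{n+1}(L')&\leq& C_1\max\{\lambda_{n+1}(L),\;p\lambda_\sigma(L)\},\label{top}\\
\rho(L')&\leq& C_1\max\{\rho(L),\;p\},\label{skew}
\end{eqnarray}
where $C_1\geq1$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $b_1,\ldots,b_{n+1}$ be a reduced basis of $L$. It reduces to a basis of
$V_{\F_p}$. Apply Lemma~\ref{wronsk} to the span $U$ of $b_1,\ldots,b_\sigma$
modulo $p$. Then $U$ maps isomorphically onto $\F_p[x]/(g)$. Hence $L'$
contains $pb_1,\ldots,pb_\sigma$ and, for each $j>\sigma$, a vector
$b_j+\sum_{k\leq\sigma}c_{jk}b_k$ with $0\leq c_{jk}<p$. These $n+1$ vectors
are linearly independent, which gives (\ref{top}).

A vector of $L'$ in the span of $b_1,\ldots,b_\sigma$ has all its coordinates
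divisible by $p$, and so lies in $pL$. Every other vector of $L'$ has length at
least $\lambda_{\sigma+1}(L)$. Thus
\[
\lambda_1(L')\geq\min\{p\lambda_1(L),\,\lambda_{\sigma+1}(L)\}\geq\lambda_1(L).
\]
It follows that $\lambda_{n+1}(L)/\lambda_1(L')\leq\rho(L)$ and
$p\lambda_\sigma(L)/\lambda_1(L')\leq\max\{\rho(L),p\}$. Now (\ref{skew})
follows from (\ref{top}).
\end{proof}

The point of (\ref{skew}) is that it involves a maximum rather than a product.
After many applications, the skewness is governed by the largest prime used.

\subsection{Large primes}

Lemma~\ref{step} loses too much when a single prime is comparable with
$d(\e)$. There are only boundedly many such primes, and for them we take the
roots from the following polynomials.

\begin{lemma}\label{aux}
Given $k,s\geq1$, there is a finite set ${\mathcal W}_{k,s}$ of monic
irreducible polynomials of degree $k$ in $\Z[x]$ with the following property.
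For any set of at most $s$ sufficiently large primes, at least $n$ members of
${\mathcal W}_{k,s}$ have a root modulo every prime in the set.
\end{lemma}

\begin{proof}
Fix an abelian extension $F/\Q$ with group $G=(\Z/k\Z)^{s+1}$. Any $s$ vectors
in $\Z^{s+1}$ are killed by a primitive integral linear form. So any $s$
elements of $G$ lie in the kernel of a surjection $G\to\Z/k\Z$. Applying this
to Frobenius elements, we see that any $s$ primes unramified in $F$ split
completely in some subfield of $F$ of degree $k$. For each subfield of degree
$k$, fix an integral generator $\theta$, and place the minimal polynomials of
$\theta+1,\ldots,\theta+n$ in ${\mathcal W}_{k,s}$.
\end{proof}

\begin{lemma}\label{large}
Fix $s\geq1$. Let $e_j\geq2$ and $k_j\geq1$, for $1\leq j\leq t$, be integers
with $\sum_je_jk_j\leq n+1$. Let $m_1,\ldots,m_t$ be squarefree positive
integers, each having at most $s$ prime factors, all of which are sufficiently
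large in terms of $n$ and $s$. Then there are integers $r_1,\ldots,r_t$ such
that:
\begin{itemize}
\item[{\rm(i)}] $r_j\not\equiv r_l\pmod p$ whenever $j\neq l$ and $p$ divides
both $m_j$ and $m_l$;
\item[{\rm(ii)}] the lattice $L$ of those $f\in V_\Z$ that are divisible by
$(x-r_j)^{e_j}$ modulo $p$, for all $j$ and all $p\mid m_j$, satisfies
$\lambda_{n+1}(L)\ll_s\max_j m_j^{1/k_j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let ${\mathcal W}$ be the union of the sets ${\mathcal W}_{k,s}$ for $k\leq n$.
For each $w\in{\mathcal W}$, Hensel's lemma in the local ring
$\Q[x]/(w^{n+1})$ gives a polynomial $u_w\in\Q[x]$ with
\begin{equation}\label{hensel}
u_w\equiv x\pmod w,\qquad w(u_w)\equiv0\pmod{w^{n+1}}.
\end{equation}
We fix these polynomials, and a common denominator $c$ for their coefficients.
We require the primes in the lemma to be large enough for Lemma~\ref{aux}, and
to divide neither $c$, nor the discriminant of a member of ${\mathcal W}$, nor
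the resultant of two distinct members.

Since $t\leq n$, we may choose distinct $w_j\in{\mathcal W}$ of degree $k_j$,
and integers $r_j$ with $w_j(r_j)\equiv0\pmod{m_j}$. The condition on
resultants gives (i). Let $I_j\subset\Z[x]$ be the ideal of polynomials
divisible by $(x-r_j)^{e_j}$ modulo every $p\mid m_j$. Note that
$w_j^{e_j}\in I_j$.

We first find a small element of $I_j$ prime to $w_j$. By the pigeonhole
principle, there is a nonzero $a_j\in\Z[x]$ of degree less than $k_j$, with
coefficients at most $m_j^{1/k_j}$ in absolute value, such that
$a_j(r_j)\equiv0\pmod{m_j}$. Put
\[
A_j=c^{\,n}a_j(u_{w_j})\in\Z[x].
\]
This has bounded degree and coefficients $O_s(m_j^{1/k_j})$. It is prime to
$w_j$ in $\Q[x]$, because $A_j\equiv c^na_j\pmod{w_j}$ and $w_j$ is
irreducible.

To see that $A_j\in I_j$, let $p\mid m_j$ and work in the local ring
$\F_p[x]/(x-r_j)^{e_j}$. Since $w_j$ is monic and $p\nmid c$, the congruences
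(\ref{hensel}) may be reduced modulo $p$. They show that the image of $u_{w_j}$
is a root of $w_j$ congruent to $r_j$ modulo the maximal ideal. But the
constant $r_j$ is itself a simple root of $w_j$ modulo $p$. By the uniqueness
in Hensel's lemma, the image of $u_{w_j}$ equals $r_j$. The image of $A_j$ is
therefore $c^na_j(r_j)=0$, as claimed.

Now put
\[
W=\prod_jw_j^{e_j},\qquad A=\sum_jA_j\,\frac{W}{w_j^{e_j}}.
\]
Both lie in every $I_j$, and they are coprime in $\Q[x]$. The polynomial $W$ is
monic of degree $N\leq n+1$, and it belongs to a finite set depending only on
$n$ and $s$. The remainders of $A,xA,\ldots,x^{N-1}A$ upon division by $W$
therefore lie in $L$, have length $O_s(\max_jm_j^{1/k_j})$, and span the
rational polynomials of degree less than $N$. Together with the polynomials
$x^lW$ for $0\leq l\leq n-N$, they give $n+1$ independent vectors of $L$. This
proves (ii).
\end{proof}

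\subsection{Proof of Theorem~\ref{lattice}}

We may assume that $S$ is nonempty. Write $d=d(\e)$. By the divisor bound,
$C_1^{|S|}\ll d^\epsilon$. Since $\epsilon$ is arbitrary, it is enough to prove
the bounds with $2\epsilon$ in place of $\epsilon$.

\vspace{.05in}
(a) Start with $V_\Z$, which has $\rho=1$, and apply Lemma~\ref{step} at each
$p\in S$ in turn. By (\ref{skew}), the resulting lattice has
$\rho\leq C_1^{|S|}y$. The bound follows from (\ref{conseq}) and (\ref{index}).

\vspace{.05in}
(b) Let $m$ be the product of the primes of $S$ exceeding $d^\epsilon$. There
are at most $1/\epsilon$ of these. Put $k=\lceil n/2\rceil$, so that
$2k\leq n+1$. Lemma~\ref{large}, with $t=1$ and $e_1=2$, gives roots at these
primes whose lattice $L_0$ has index $m^2$ and
$\lambda_{n+1}(L_0)\ll m^{1/k}$. We then apply Lemma~\ref{step} at each of the
remaining primes, obtaining $L$.

If $n$ is odd, then $1/k=2/(n+1)$, and (\ref{mink}) forces $\rho(L_0)\ll1$.
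Hence $\rho(L)\ll d^{2\epsilon}$ by (\ref{skew}), and we conclude as in (a).

If $n$ is even, then $1/k=2/n$. Every intermediate lattice has index at most
$d^2$, and so has $\lambda_2\ll d^{2/n}$ by (\ref{conseq}). Repeated use of
(\ref{top}), with $\sigma=2$ and $p\leq d^\epsilon$, now gives
$\lambda_{n+1}(L)\ll C_1^{|S|}d^{2/n+\epsilon}$.

\vspace{.05in}
(c) Put $y=\Delta(\e)^{1/(n+1)}$. For $p\in S$ with $p>y$, let
$k_p=\lfloor\log p/\log y\rfloor\geq1$. Then
\[
\sum_{p\in S,\;p>y}\sigma_pk_p\leq\frac{\log\Delta(\e)}{\log y}=n+1
\qquad\mbox{and}\qquad p^{1/k_p}\leq y^2.
\]
We may thus apply Lemma~\ref{large}, with $s=1$, to the triples
$(e_{p,j},k_p,p)$ with $p>y$. This gives roots at these primes whose lattice
$L_0$ has $\rho(L_0)\leq\lambda_{n+1}(L_0)\ll y^2$. Applying Lemma~\ref{step}
at the remaining primes, we obtain $\rho(L)\ll d^\epsilon y^2$. By
(\ref{conseq}) and (\ref{index}),
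\[
\lambda_{n+1}(L)\ll d^\epsilon y^3\leq d^{6/(n+1)+\epsilon}.\qquad\Box
\]

\section{Polynomials with prescribed multiple roots and Theorems 1--4}

For an irreducible $f\in V_\Z$ of degree $n$, write $K_f=\Q[x]/(f)$. This field
contains an order whose discriminant equals that of the binary form $f$;
see~\cite{BM}. Consequently,
\begin{equation}\label{discbound}
|\Disc(K_f)|\leq|\Disc(f)|\ll\|f\|^{2n-2}.
\end{equation}
It remains to find a short vector $f\in L(\e,\rr)$ for which $K_f$ has the
desired behavior at every place. We give local criteria for this in
Subsection~3.1, carry out the sieve in Subsection~3.2, and deduce the theorems
in Subsection~3.3.

\subsection{Local criteria}

Let $Y\subset V$ consist of $0$ and the binary $n$-ic forms with at most $n-2$
distinct zeroes in $\P^1$. Thus $Y$ is the set of forms $l^3h$ and $g^2h$, with
$l$ linear and $g$ quadratic, the second kind being absent when $n=3$. The
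corresponding multiplication maps of projective spaces over $\Z$ are proper. We
may therefore fix integral polynomials $P_1,\ldots,P_u$ on $V$ whose common
zero set is $Y$ over every algebraically closed field.

\begin{lemma}\label{local}
Let $p>n$ be prime, and let $f\in V_\Z$ be irreducible of degree $n$.
\begin{itemize}
\item[{\rm(a)}] If $f\bmod p$ does not lie in $Y$, then the inertia group of
$K_f$ at $p$ is trivial or is generated by a transposition.
\item[{\rm(b)}] Suppose that $f\equiv h\prod_j(x-r_j)^{e_j}\pmod p$, where
$r_j\in\Z$, $e_j\geq2$, and $h\in\F_p[x]$ has degree $n-\sum e_j$. Suppose also
that $h\prod_j(x-r_j)$ is separable, and that $p^2\nmid f(r_j)$ for all $j$.
Then the inertia group at $p$ is generated by a permutation whose nontrivial
cycles have the lengths $e_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The inertia group preserves the reduction in $\P^1(\overline\F_p)$ of each root
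of $f$. In case (a), it can therefore move at most two roots. In case (b),
Hensel's lemma factors $f$ over $\Z_p$ into a polynomial with separable
reduction $h$ and, for each $j$, an Eisenstein polynomial in $x-r_j$ of degree
$e_j$. The nontrivial orbits of inertia thus have the sizes $e_j$. The inertia
group is tame, and hence cyclic, because $p>n$.
\end{proof}

\subsection{A sieve along a curve}

Put $E=3n+1$ and $B=E^{n+1}$. Let $\Sigma$ be a finite set of primes containing
all primes up to $2B$. For each $v\in\Sigma$, fix an \'etale $\Q_v$-algebra
$K_v$ of degree $n$. In this subsection, implied constants may also depend on
these data.

\begin{proposition}\label{sieve}
Let $\e$ be a ramification datum with $S\cap\Sigma=\emptyset$, let $\rr$ be any
choice of roots, and put $L=L(\e,\rr)$ and $\lambda=\lambda_{n+1}(L)$. Let
$0\leq i\leq n/2$. Then there is an irreducible $f\in L$ of degree $n$, with
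$\|f\|\ll\lambda^{1+\epsilon}$, such that:
\begin{itemize}
\item[{\rm(i)}] $K_f$ is an $S_n$-field of type $\e$ with $n-2i$ real
embeddings;
\item[{\rm(ii)}] $K_f\otimes\Q_v\cong K_v$ for all $v\in\Sigma$;
\item[{\rm(iii)}] at each prime outside $S\cup\Sigma$, the inertia group is
trivial or is generated by a transposition.
\end{itemize}
\end{proposition}

\begin{proof}
We construct a polynomial curve in $L$ that misses $Y$ over $\C$. Only few
primes can then cause difficulty on the curve, and we remove them by
inclusion--exclusion.

\vspace{.05in}
{\it Step 1: congruence and real conditions.}
For $v\in\Sigma$, write $K_v=\Q_v[x]/(f_v)$ with $f_v\in\Z_v[x]$ monic. By
Krasner's lemma, every $f\in V_\Z$ congruent to $f_v$ modulo a sufficiently
high power of $v$ has degree $n$ and defines the same algebra.

Let $\ell_1,\ell_2,\ell_3$ be the three least primes outside $S\cup\Sigma$. By
(\ref{mink}), we have
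\begin{equation}\label{sizeS}
\prod_{p\in S}p\leq\Delta(\e)\ll\lambda^{n+1}.
\end{equation}
Thus $|S|\ll\log2\lambda$, and these three primes are $O((\log2\lambda)^2)$.
Modulo $\ell_1,\ell_2,\ell_3$, we require $f$ to equal given separable
polynomials whose irreducible factors have degrees $(n)$, $(n-1,1)$, and
$(2,1,\ldots,1)$ respectively. Then $f$ is irreducible, and $K_f$ is unramified
at these primes. Its Galois group is doubly transitive and contains a
transposition, so it is $S_n$.

Altogether, we have specified a residue class ${\mathcal C}$ in $V_\Z/MV_\Z$,
where $M\ll(\log2\lambda)^6$ and the prime factors of $M$ are those of
$\Sigma\cup\{\ell_1,\ell_2,\ell_3\}$. Since $M$ is prime to the index of $L$,
the set $L\cap{\mathcal C}$ is a coset of $ML$.

We also fix $\phi\in V_\R$ such that every polynomial at distance at most $1$
from $\phi$ has degree $n$ and exactly $n-2i$ real roots. A large multiple of
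any separable polynomial with these properties will do.

\vspace{.05in}
{\it Step 2: the curve.}
Let $b_0,\ldots,b_n$ be a basis of $L$ with $\|b_j\|\ll\lambda$, and put
\[
\gamma(t)=M\sum_{j=0}^nt^{E^j}b_j.
\]
We claim that the set $Z=\{z-\gamma(t):z\in Y(\C),\ t\in\C\}$ lies in a
hypersurface whose degree is bounded in terms of $n$. Indeed, the forms $l^3h$
and $g^2h$ with $l$ and $g$ monic in $x$ are dense in $Y(\C)$, and each of
these two families has $n-1$ parameters. So $Z$ lies in the closure of the
images of at most two polynomial maps $\C^n\to\C^{n+1}$ of bounded degree. Any
$n+1$ polynomials of bounded degree in $n$ variables satisfy a nontrivial
polynomial relation of bounded degree, as one sees by counting monomials. This
proves the claim.

A nonzero polynomial of degree $\delta$ cannot vanish on all of
$\{0,\ldots,\delta\}^{n+1}$. Hence every point of $V_\R$ is within distance
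$O(M\lambda)$ of an element of $L\cap{\mathcal C}$ that is not in $Z$.

Let $T\geq3$ be a parameter, and put $H=C_2M\lambda T^{E^n}$, where $C_2$ is a
large constant depending only on $n$. Choose $f_0\in L\cap{\mathcal C}$, not in
$Z$, within distance $O(M\lambda)$ of $H\phi$, and set
\[
f_t=f_0+\gamma(t).
\]
For integers $1\leq t\leq T$, we then have $f_t\in L\cap{\mathcal C}$ and
$\|f_t-H\phi\|\leq H$. So $f_t$ has $n-2i$ real roots, and $\|f_t\|\ll H$.

Because $f_0\notin Z$, the polynomials $P_1(f_t),\ldots,P_u(f_t)\in\Z[t]$ have
no common complex zero. They have bounded degree and coefficients of size
$H^{O(1)}$. Thus $1$ is a combination of them with multipliers of bounded
degree in $\Q[t]$. Solving for the multipliers by Cramer's rule, we find that
the ideal they generate in $\Z[t]$ contains an integer $R$ with
$1\leq R\leq H^{O(1)}$. If $p\nmid R$, then $f_t\bmod p$ lies outside $Y$ for
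every integer $t$. By Lemma~\ref{local}(a), the only primes still to be
considered are those of
\[
{\mathcal P}=S\cup\{p:\ p\mid R,\ p\nmid M\}.
\]

{\it Step 3: the primes of ${\mathcal P}$.}
For each $p\in{\mathcal P}$, we define a nonzero polynomial $\Phi_p$, of degree
less than $E$, on the $\F_p$-vector space $L/pL$.

If $p\notin S$, then $L/pL=V_{\F_p}$, and we let $\Phi_p$ be the discriminant.
Its nonvanishing at $f$ implies that $K_f$ is unramified at $p$.

If $p\in S$, write $f\equiv g_ph\pmod p$ for $f\in L$. The map $f\mapsto h$ is
a linear surjection from $L/pL$ to the polynomials of degree at most
$n-\sigma_p$. Let $h_{\rm top}$ denote the coefficient of $x^{n-\sigma_p}$ in
$h$. Each map $f\mapsto f(r_{p,j})/p$ is a homomorphism $L\to\Z$ taking the
value $1$ at the constant polynomial $p$, and so it induces a nonzero linear
form on $L/pL$. We put
\[
\Phi_p(f)=h_{\rm top}\cdot
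\Disc\Bigl(h\prod_j(x-r_{p,j})\Bigr)\cdot\prod_j\frac{f(r_{p,j})}p,
\]
where the discriminant of a linear form is taken to be $1$. Each factor is a
nonzero polynomial, since the $r_{p,j}$ are distinct modulo $p$. The total
degree is at most $1+(2n-2)+n/2<E$. If $\Phi_p(f)\neq0$, then $K_f$ has the
prescribed inertia at $p$, by Lemma~\ref{local}(b).

In either case $p\nmid M$, so $\Phi_p(f_0+M\sum z_jb_j)$ is a nonzero
polynomial of degree less than $E$ in $z_0,\ldots,z_n$. The Kronecker
substitution $z_j=t^{E^j}$ sends its monomials to distinct powers of $t$.
Therefore $\Phi_p(f_t)\in\F_p[t]$ is nonzero and has degree at most $B$. The
number $\nu_p$ of its roots in $\F_p$ thus satisfies $\nu_p\leq B<p/2$.

\vspace{.05in}
{\it Step 4: inclusion--exclusion.}
Let $w=|{\mathcal P}|$. The number of integers $1\leq t\leq T$ with
$\Phi_p(f_t)\neq0$ for all $p\in{\mathcal P}$ is at least
\begin{equation}\label{legendre}
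T\prod_{p\in{\mathcal P}}\Bigl(1-\frac{\nu_p}p\Bigr)-\prod_{p\in{\mathcal P}}(1+\nu_p)
\;\geq\;2^{-w}\bigl(T-(2B+2)^w\bigr).
\end{equation}
We take $T=T_0\lambda^{\epsilon/(2E^n)}$ with $T_0\geq3$. Then
$\log H\ll\log T$, uniformly in $T_0$ and $\lambda$. By (\ref{sizeS}) and the
bound on $R$, the product of the primes of ${\mathcal P}$ is $T^{O(1)}$. Hence
$w\ll\log T/\log\log T$. The right side of (\ref{legendre}) is therefore
positive once $T_0$ is a sufficiently large constant. For any $t$ so obtained,
the polynomial $f_t$ satisfies (i)--(iii), and
$\|f_t\|\ll H\ll\lambda^{1+\epsilon}$.
\end{proof}

\subsection{Proofs of Theorems 1--4}

In each of the proofs below, $\Sigma$ is the set of primes up to
$\max\{C_0,2B\}$, and $K_v=\Q_v^n$ unless we say otherwise. To prescribe
splitting types at a fixed finite set of further primes, one adds those primes
to $\Sigma$ and takes the corresponding unramified algebras. We will use that
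an odd prime whose inertia group is generated by a transposition divides the
field discriminant exactly once.

\vspace{2ex}
\noindent{\bf Proof of Theorem 1:}
Fix a positive integer $s$, and let $y$ be large. There are $\gg_sy^{s-1}$
products $q$ of $s$ distinct primes in $(y/2,y]$. For each such $q$, apply
Theorem~\ref{lattice}(a) and Proposition~\ref{sieve} to the simple datum with
$d(\e)=q$, taking the $\epsilon$ in those results small in terms of $s$. We
obtain a polynomial $f$ with
\[
\|f\|\ll_s y^{2s/(n+1)+3/2}
\]
such that $K_f$ is an $S_n$-field with $n-2i$ real embeddings, whose
discriminant is squarefree and divisible by $q$. By (\ref{discbound}), for
large $y$ this discriminant has absolute value at most
\[
X=y^{(2n-2)(2s/(n+1)+2)}.
\]
A nonzero integer of absolute value at most $X$ has $O_s(1)$ prime factors
exceeding $y/2$. It is therefore divisible by only $O_s(1)$ of the numbers $q$.
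Hence $D_n^{(i)}(X)\gg_sy^{s-1}=X^{\theta_s}$, where
\[
\theta_s=\frac{s-1}{(2n-2)\bigl(2s/(n+1)+2\bigr)}
\;\longrightarrow\;\frac{n+1}{4(n-1)}=\frac14+\frac1{2(n-1)}
\qquad(s\to\infty).
\]
Every large $X$ arises from some real $y$, so the theorem follows. $\Box$

\vspace{2ex}
\noindent{\bf Proof of Theorem 2:}
Let $K$ be one of the fields just constructed, with discriminant $D$ and Galois
closure $\tilde K$. Since $D$ is odd and squarefree, Stickelberger's congruence
shows that it is the discriminant of $\Q(\sqrt D)$. The extension
$\tilde K/\Q(\sqrt D)$ has group $A_n$. Each nontrivial inertia group of
$\tilde K/\Q$ at a finite prime is generated by a transposition, and so meets
$A_n$ trivially. Thus $\tilde K/\Q(\sqrt D)$ is unramified at all finite
places. If $i=0$, then $D>0$ and $\tilde K$ is totally real. If $i=1$, then
$D<0$ and $\Q(\sqrt D)$ has no real place. In both cases the infinite places
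are unramified, and the count is that of Theorem~\ref{count}. $\Box$

\vspace{2ex}
\noindent{\bf Proof of Theorem 3:}
For the primes $v\in\Sigma$ dividing $q$, take
$K_v=\Q_v(\sqrt v)\times\Q_v^{n-2}$. As $q$ varies, only finitely many
collections $(K_v)_{v\in\Sigma}$ occur, so the constant in
Proposition~\ref{sieve} is independent of $q$. Let $\e$ be the simple datum
supported on the remaining prime factors of $q$. Theorem~\ref{lattice}(b) and
Proposition~\ref{sieve} give $f$ with
$\|f\|\ll q^{1/\lceil n/2\rceil+O(\epsilon)}$ such that $K_f$ is an
$S_n$-field of the required signature, with squarefree discriminant divisible
by $q$. The stated bound follows from (\ref{discbound}) after renaming
$\epsilon$. The last assertion holds because $(2n-2)/\lceil n/2\rceil<4$.
$\Box$

\vspace{2ex}
\noindent{\bf Proof of Theorem 4:}
For $v\in S\cap\Sigma$, take
\[
K_v=\Q_v^{\,n-\sigma_v}\times\prod_j\Q_v(v^{1/e_{v,j}}).
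\]
This algebra is tamely ramified and has the prescribed inertia. Again only
finitely many collections $(K_v)_{v\in\Sigma}$ occur. Apply
Theorem~\ref{lattice}(c) and Proposition~\ref{sieve} to the part of $\e$
supported outside $\Sigma$. By (\ref{discbound}), we obtain an $S_n$-field $K$
of type $\e$ and of the required signature with
\[
|\Disc(K)|\ll d(\e)^{12(n-1)/(n+1)+O(\epsilon)}.
\]
The exponent is less than $12$ when $\epsilon$ is small in terms of $n$.
$\Box$

\end{document}
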